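# Conjugate gradients without restarts: the Chebyshev rate for Dai–Yuan, Fletcher–Reeves and LOPCG, and where it fails

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Riemannian Dai–Yuan and Fletcher–Reeves methods, started near a nondegenerate minimizer and run with sufficiently accurate line searches, converge at the accelerated rate of linear conjugate gradients. No restarts are used, and the constants do not depend on the dimension. The entire error history agrees, up to a factor close to 1, with that of exact linear CG for an operator whose spectrum is close to the Hessian's. The same holds for the eigensolver LOPCG, which proves Knyazev's expected rate locally. Two counterexamples mark the limits of these results. For LOPCG the expected rate fails on an open set of more distant starting vectors. For the Polak–Ribière and Hestenes–Stiefel methods it can fail from starting points arbitrarily close to the minimizer.

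## 1. Introduction and results

Let $\kappa$ be the condition number of the Hessian at a minimizer, and put
$$\tau=\frac{\kappa-1}{\kappa+1},\qquad \Gamma(\kappa)=\Big(\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\Big)^2,\qquad \nu(\kappa)=\frac{\tau^2}{2-\tau^2}.$$
Steepest descent reduces the objective error by the factor $\tau^2\approx1-4/\kappa$ per step. On a quadratic, linear CG achieves the Chebyshev factor $\Gamma\approx1-4/\sqrt\kappa$. The factor $\nu\approx1-8/\kappa$ is not accelerated.

Nonlinear CG is used in the belief that it inherits the Chebyshev factor near a solution. This paper examines that belief.

### Previous work

**Nonlinear and Riemannian CG.** Sato [15], building on [5, 16], proved $\liminf\|\operatorname{grad}f(x_k)\|=0$ for a Riemannian Dai–Yuan method, without a rate. The rate question goes back to Daniel, whose estimate for nonlinear problems had to be corrected [6].

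With a restart every $n$ steps in dimension $n$, convergence is $n$-step quadratic [3, 19]. Without restarts, an incorrect search direction typically leaves only linear convergence, even on a quadratic [4, 14]. The global worst-case bounds for Fletcher–Reeves and Polak–Ribière are no better than for steepest descent [7]. Accelerated bounds are known for modified algorithms, such as [9].

**Eigenvalue problems.** Knyazev [10, (5.5)] proposed the Chebyshev rate for the locally optimal preconditioned CG method (LOPCG, which is LOBPCG with block size one). Ovtchinnikov [12] proved the asymptotic factor $\nu(\kappa)$; see also [1]. The refinement stated in [18] is still $1-O(1/\kappa)$. Shao, Chen and Bai [17] describe a proof of the expected rate as elusive, and prove acceleration for a different algorithm.

To my knowledge, no bound with factor $1-c/\sqrt\kappa$, valid for all iterations, was known for any of the unrestarted methods treated here.

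### The form of the results

Let $\Sigma\subset(0,\infty)$ be finite, with minimum $\mu$, maximum $L$, and $\kappa=L/\mu$. For $0<\theta\le1/2$, put
$$\Sigma_\theta=\{\lambda:\operatorname{dist}(\lambda,\Sigma)\le\theta\mu\}.$$

**Definition.** An error sequence $(\Delta_k)$ is *$\theta$-modelled on $\Sigma$* if there are a self-adjoint operator $J$ with spectrum in $\Sigma_\theta$, and a run of exact linear CG on $\frac12\langle x,Jx\rangle$, whose objective values $Q_k$ satisfy
$$Q_0=\Delta_0,\qquad (1+\theta)^{-1}Q_k\le\Delta_k\le(1+\theta)Q_k\quad\text{for all }k.$$
Terminating sequences are continued by zeros.

The classical bounds for linear CG then give, for every $k$,
$$\frac{\Delta_k}{\Delta_0}\le(1+\theta)\min_{\substack{\deg p\le k\\p(0)=1}}\max_{\Sigma_\theta}p^2\le4(1+\theta)\,\Gamma\Big(\frac{1+\theta}{1-\theta}\kappa\Big)^k.\tag{1}$$
Thus $O(\sqrt\kappa\log(1/\epsilon))$ steps give relative error $\epsilon$. Bounds for clustered spectra transfer too. For example, if $\Sigma$ has $m$ points, powers of $\prod_{s\in\Sigma}(1-\lambda/s)$ give $\Delta_{jm}\le(1+\theta)(\theta\kappa^{m-1})^{2j}\Delta_0$.

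### Riemannian CG

Let $f$ be smooth on a Riemannian manifold with retraction $R$ and associated vector transport $\mathcal T$. Write $G_k=\operatorname{grad}f(x_k)$. The iteration is
$$d_0=-G_0,\qquad x_{k+1}=R_{x_k}(\alpha_kd_k),\qquad d_{k+1}=-G_{k+1}+\beta_{k+1}\tilde d_k .$$
Here $\tilde d_k=\mathcal T_{\alpha_kd_k}d_k$, optionally shortened to length $\|d_k\|$ when it is longer. The coefficient is one of
$$\beta^{\rm DY}_{k+1}=\frac{\|G_{k+1}\|^2}{\langle G_{k+1},\tilde d_k\rangle-\langle G_k,d_k\rangle},\qquad\beta^{\rm FR}_{k+1}=\frac{\|G_{k+1}\|^2}{\|G_k\|^2}.$$
Sato's method uses $\beta^{\rm DY}$, the differentiated retraction, and shortening.

Let $x_*$ be a minimizer whose Hessian $H$ is positive definite with spectrum $\Sigma$. Take coordinates centred at $x_*$ in which the metric matrix satisfies $\mathsf g(0)=I$, and write $|\cdot|$ for the Euclidean norm. By smoothness there is $M>0$ such that, for $|y|,|v|\le1/M$,
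$$\|\nabla^2f(y)-H\|\le LM|y|,\quad\|\mathsf g(y)-I\|\le M|y|,\quad\|DR_y(v)-I\|\le M|v|,\quad\|\mathcal T_v-I\|\le M|v|.$$
With $\phi_k(\alpha)=f(R_{x_k}(\alpha d_k))$, we accept any $\alpha_k>0$ satisfying
$$\phi_k(\alpha_k)\le\phi_k(0),\qquad|\phi_k'(\alpha_k)|\le\sigma_k|\phi_k'(0)|,\qquad\|\alpha_kd_k\|\le\frac1{8\kappa M}.\tag{2}$$
The last condition prevents a jump to another basin.

**Theorem 1.** There is an absolute constant $c_*>0$ with the following property. If
$$M|x_0|+\sum_k\sigma_k\le c_*\theta^3\kappa^{-7},$$
then the Dai–Yuan and Fletcher–Reeves iterations are well defined, steps satisfying (2) exist, and $\Delta_k=f(x_k)-f(x_*)$ is $\theta$-modelled on $\Sigma$. In particular, (1) holds.

This includes Euclidean space and exact line searches. It also covers a constant strong Wolfe tolerance $\sigma$ for $N$ steps, with $N\sigma$ in place of $\sum\sigma_k$: continue the run with exact searches.

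### LOPCG

Let $S,B,T$ be real symmetric positive definite matrices. Let $\lambda_1<\lambda_2\le\cdots$ be the eigenvalues of $Sx=\lambda Bx$, and let $\rho(x)=x^{\mathsf T}Sx/x^{\mathsf T}Bx$. LOPCG chooses $x_{k+1}$ to minimize $\rho$ on
$$\operatorname{span}\{x_k,\ T(Sx_k-\rho(x_k)Bx_k),\ x_{k-1}\},\qquad x_{-1}=0.$$
Put $\Delta_k=\rho(x_k)-\lambda_1$, and let $\Sigma$ be the set of nonzero eigenvalues of $T(S-\lambda_1B)$. The Courant–Fischer theorem gives $L\le\lambda_{\max}(TS)$ and $\mu\ge(1-\lambda_1/\lambda_2)\lambda_{\min}(TS)$. Hence
$$\kappa\le\kappa_0:=\frac{\lambda_{\max}(TS)}{\lambda_{\min}(TS)\,(1-\lambda_1/\lambda_2)}.$$

**Theorem 2.** There is an absolute constant $c_*>0$ such that, if
$$\lambda_{\max}(TB)\,\Delta_0/\mu\le c_*\theta^6\kappa^{-12},$$
then $(\Delta_k)$ is $\theta$-modelled on $\Sigma$. In particular, (1) holds.

Since $\lambda_{\max}(TB)\le\lambda_{\max}(TS)/\lambda_1$, it suffices that $\Delta_0/\lambda_1\le c_*\theta^6\kappa_0^{-13}$.

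### Counterexamples

**Theorem 3.** For every $\kappa>1$ and $\delta>0$ there is a $5\times5$ pencil with $T=I$, $L/\mu=\kappa$ and $\kappa_0\le48\kappa$ that has the following property. For a nonempty open set of starting vectors with $\rho(x_0)<\lambda_2$, LOPCG satisfies
$$|\Delta_{k+1}/\Delta_k-\nu(\kappa)|\le\delta\qquad\text{for all }k\ge1.$$

So the expected rate is false under the usual hypothesis $\rho(x_0)<\lambda_2$, even asymptotically. Under that hypothesis, Ovtchinnikov's factor cannot be improved for general pencils.

**Theorem 4.** For every $\kappa>1$ there is a strongly convex $f\in C^\infty(\mathbb R^4)$, with minimum $f(0)=0$ and Hessian condition number $\kappa$ at $0$, that has the following property. There are starting points arbitrarily close to $0$ from which the Polak–Ribière, PR$^+$ and Hestenes–Stiefel methods, with $d_0=-\nabla f(x_0)$ and exact line searches, satisfy
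$$f(x_{k+1})=\nu(\kappa)f(x_k)>0\qquad\text{for all }k\ge2.$$

On the same function, Theorem 1 shows that the asymptotic factor of Dai–Yuan with exact searches tends to $0$ as $x_0\to0$.

**Scope.** Arithmetic is exact, and the powers of $\kappa$ are not optimized. I do not treat block sizes above one, or a fixed Wolfe tolerance over infinitely many steps.

**Method.** We treat the nonlinearity as a perturbation of the Lanczos recurrence. Modelling a perturbed recurrence by exact CG on a larger problem is Greenbaum's idea [8], built on Paige's analysis [13]. Those bounds, including the recent version [2], deteriorate with the number of steps, so they do not give an asymptotic rate. Section 2 proves a version for infinitely many steps. It uses a nearly conserved quantity of the kind familiar from discrete integrable systems [11].

## 2. Spectral localization for an infinite Lanczos recurrence

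**Theorem 5.** Let $A$ be symmetric with $\|A\|\le1$. Let $q_k$, $0\le k<N\le\infty$, be unit vectors with
$$Aq_k=b_{k-1}q_{k-1}+a_kq_k+b_kq_{k+1}+n_k.\tag{3}$$
Assume $|b_k|\le8$, $b_{-1}=0$, and $b_{N-1}=0$ if $N<\infty$. Put
$$c_k=b_k\langle q_k,q_{k+1}\rangle,\qquad\eta_k=|n_k|+|c_k-c_{k-1}|.$$
Suppose $\sup\eta_k\le\eta$ and $\sum\eta_k\le\eta'$, where $0<\eta\le\eta'\le1$. Let $J$ be the symmetric tridiagonal operator on $\ell^2$ with diagonal $(a_k)$ and off-diagonal $(b_k)$. Then every $z\in\operatorname{spec}J$ satisfies
$$\operatorname{dist}(z,\operatorname{spec}A)\le C\big(\eta^{1/3}+\eta'^{1/2}\big),$$
with $C$ absolute.

*Proof.* Terms with out-of-range indices are zero. By (3), $|a_k|\le18$, so $\|J\|\le C$. Let $\delta=\operatorname{dist}(z,\operatorname{spec}A)$. Then $\delta\le C$, and we may assume $\delta>0$. Put
$$\mathcal R=(A-z)^{-1},\qquad u_k=\langle q_k,\mathcal Rq_k\rangle,\qquad w_k=b_k\langle q_k,\mathcal Rq_{k+1}\rangle.$$
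All three are $O(1/\delta)$.

**Step 1: a nearly conserved quantity.** Define
$$I_k=b_k^2u_ku_{k+1}+w_k-w_k^2,\qquad I_{-1}=0.$$
Subtract $zq_k$ from (3) and apply $\mathcal R$. Pair the result with $q_k$, and then with $v_k=b_kq_{k+1}-b_{k-1}q_{k-1}$:
$$1=w_{k-1}+w_k+(a_k-z)u_k+\langle q_k,\mathcal Rn_k\rangle,$$
$$c_k-c_{k-1}=b_k^2u_{k+1}-b_{k-1}^2u_{k-1}+(a_k-z)(w_k-w_{k-1})+\langle v_k,\mathcal Rn_k\rangle.$$
Multiply the second identity by $u_k$, and use the first to eliminate $(a_k-z)u_k$. This gives
$$I_k-I_{k-1}=u_k\big(c_k-c_{k-1}-\langle v_k,\mathcal Rn_k\rangle\big)+(w_k-w_{k-1})\langle q_k,\mathcal Rn_k\rangle.$$
Hence $|I_k|\le C\eta'/\delta^2$ for all $k$.

**Step 2: three identities.** For $\psi\in\ell^2$, define
$$Y_k(\psi)=b_k\mathcal R(\psi_kq_{k+1}-\psi_{k+1}q_k),\qquad Z_k(\psi)=\mathcal R\big(\psi_kn_k+((J-z)\psi)_kq_k\big),$$
$$(U\psi)_k=\langle q_k,Y_{k-1}(\psi)\rangle=b_{k-1}u_k\psi_{k-1}-w_{k-1}\psi_k.$$
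In $\ell^2$ norms,
$$\|Y(\psi)\|,\ \|U\psi\|\le\frac C\delta\|\psi\|,\qquad\|Z(\psi)\|\le\frac{\eta\|\psi\|+\|(J-z)\psi\|}{\delta}.\tag{4}$$
Equation (3) gives
$$Y_k(\psi)+Z_k(\psi)=Y_{k-1}(\psi)+\psi_kq_k.\tag{5}$$
Take the inner product of (5) for two sequences $\psi,\varphi$, and sum over $k$. The terms $\langle Y(\psi),Y(\varphi)\rangle$ cancel, leaving
$$\langle\psi,\varphi\rangle+\langle\psi,U\varphi\rangle+\langle U\psi,\varphi\rangle=\langle Z(\psi),Y(\varphi)\rangle+\langle Y(\psi),Z(\varphi)\rangle+\langle Z(\psi),Z(\varphi)\rangle.\tag{6}$$

Now let $\varphi=U\psi$, and abbreviate $Y_k=Y_k(\psi)$, $Z_k=Z_k(\psi)$. By (5),
$$\varphi_{k-1}=\langle q_{k-1},Y_{k-1}+Z_{k-1}\rangle-\psi_{k-1},\qquad\varphi_{k+1}=\langle q_{k+1},Y_{k-1}+\psi_kq_k-Z_k\rangle.$$
Also $\langle(A-z)q_k,Y_{k-1}\rangle=b_{k-1}\psi_{k-1}-c_{k-1}\psi_k$. Combining these with (3) gives
$$((J-z)\varphi)_k=(c_k-c_{k-1})\psi_k-\langle n_k,Y_{k-1}\rangle+b_{k-1}\langle q_{k-1},Z_{k-1}\rangle-b_k\langle q_{k+1},Z_k\rangle.\tag{7}$$
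The formula for $\varphi_{k-1}$ can also be written as
$$\varphi_{k-1}=(w_{k-1}-1)\psi_{k-1}-b_{k-1}u_{k-1}\psi_k+\langle q_{k-1},Z_{k-1}\rangle.$$
Substitute this into $(U\varphi+\varphi)_k=b_{k-1}u_k\varphi_{k-1}+(1-w_{k-1})\varphi_k$ to obtain
$$(U\varphi+\varphi)_k=-I_{k-1}\psi_k+b_{k-1}u_k\langle q_{k-1},Z_{k-1}\rangle.\tag{8}$$

**Step 3: conclusion.** Since $z\in\operatorname{spec}J$, there is a unit vector $\psi$ with $\|(J-z)\psi\|\le\eta$. Let $\varphi=U\psi$. From (4) and (7),
$$\|Z(\psi)\|\le\frac{2\eta}\delta,\qquad\|(J-z)\varphi\|\le\frac{C\eta}\delta,\qquad\|Y(\varphi)\|\le\frac C{\delta^2},\qquad\|Z(\varphi)\|\le\frac{C\eta}{\delta^2}.$$
By (8) and Step 1, $\|U\varphi+\varphi\|\le C\eta'/\delta^2$. Apply (6) to the pairs $(\psi,\varphi)$ and $(\psi,\psi)$:
$$\|\varphi\|^2\le C\Big(\frac\eta{\delta^3}+\frac{\eta'}{\delta^2}\Big),\qquad|1+2\langle\psi,\varphi\rangle|\le\frac{C\eta}{\delta^2}.$$
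If $\delta$ exceeded a sufficiently large multiple of $\eta^{1/3}+\eta'^{1/2}$, the first bound would give $\|\varphi\|<1/4$ and the second would give $\|\varphi\|>1/4$. ∎

## 3. Approximate CG runs

Let $\kappa^{-1}I\preceq A\preceq I$. Let $F$ be $C^2$ on $\mathcal B=\{|y|\le1/(2\kappa)\}$, with
$$F(0)=0,\qquad\nabla F(0)=0,\qquad\|\nabla^2F(y)-A\|\le|y|.\tag{9}$$
Then $\frac12A\preceq\nabla^2F\preceq\frac32A$ on $\mathcal B$. Integrating along $[0,y]$ gives
$$|y|^2\le4\kappa F(y),\qquad\tfrac19|\nabla F(y)|^2\le F(y)\le3\kappa|\nabla F(y)|^2.\tag{10}$$

Consider points $y_k\in\mathcal B$ with nonincreasing values $F_k=F(y_k)$. Put
$$g_k=\nabla F(y_k),\qquad t_k=\sqrt{\kappa F_k},\qquad t_{-2}=t_{-1}=t_0.$$
By (10),
$$|y_j|\le2t_k\quad(j\ge k),\qquad|g_{k+1}|\le6\sqrt\kappa\,|g_k|.\tag{11}$$

Fix $K\ge1$ and numbers $s_k\ge0$. Set $\varepsilon_k=K(s_k+\kappa t_{k-2})$, and let $\bar\beta_k=|g_k|^2/|g_{k-1}|^2$ with $\bar\beta_0=0$. We call the points a *run with $N\le\infty$ steps* if, for each $k<N$, we have $g_k\ne0$ and there are $d_k$ and $\alpha_k>0$ with
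$$|y_{k+1}-y_k-\alpha_kd_k|\le\varepsilon_k\alpha_k|d_k|,\tag{R1}$$
$$|d_k+g_k-\bar\beta_kd_{k-1}|\le\varepsilon_k\big(|g_k|+\bar\beta_k|d_{k-1}|\big),\tag{R2}$$
$$|\langle g_{k+1},d_k\rangle|\le\varepsilon_k|g_k||d_k|.\tag{R3}$$

**Proposition 6.** For each $K$ there is $c_*>0$ such that the following holds for every run with $E:=t_0+\sum s_k\le c_*\theta^3\kappa^{-6}$.

(a) $|d_k|\le2\sqrt\kappa\,|g_k|$ for all $k<N$.

(b) If $N=\infty$ or $g_N=0$, then $(F_k)$ is $\theta$-modelled on $\operatorname{spec}A$.

*Proof.* Implied constants depend only on $K$, and $c_*$ is chosen last. Write $|p|_A^2=\langle p,Ap\rangle$ and put
$$\gamma_k=|g_k|,\quad q_k=\frac{g_k}{\gamma_k},\quad p_k=-\frac{d_k}{\gamma_k},\quad r_k=\frac{\gamma_{k+1}}{\gamma_k},\quad\pi_k=\frac1{\alpha_k},\quad b_k=\pi_kr_k,\quad m_k=r_{k-1}p_{k-1}.$$
These quantities, and $\varepsilon_k$, are zero for negative indices. If $g_N=0$, let $q_N$ be any unit vector.

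Define $\xi_k,\zeta_k,\ell_k$ by
$$Ap_k=\pi_kq_k-b_kq_{k+1}+\xi_k,\qquad p_k=q_k+m_k+\zeta_k,\qquad\ell_k=\langle q_k,m_k\rangle.\tag{12}$$
The Hessian on $[y_k,y_{k+1}]$ is within $2t_k\le2\varepsilon_k$ of $A$. So (R1)–(R3) give
$$|\xi_k|\le C\varepsilon_k|p_k|,\qquad|\zeta_k|\le\varepsilon_k(1+|m_k|),\qquad|\ell_{k+1}|\le\varepsilon_k|p_k|.$$
Set
$$\omega_k=\langle q_k,p_k\rangle-1=\ell_k+\langle q_k,\zeta_k\rangle,\qquad c_k=b_k\langle q_k,q_{k+1}\rangle,\qquad\chi_k=\langle Ap_k,m_k\rangle.$$
Evaluate $\chi_k$ with (12) in two ways, applying $A$ first to $m_k$ and then to $p_k$:
$$\chi_k=c_{k-1}+b_{k-1}r_{k-1}(\omega_{k-1}-\omega_k)+b_{k-1}\langle q_{k-1},\zeta_k\rangle+r_{k-1}\langle\xi_{k-1},p_k\rangle,\tag{13}$$
$$\chi_k=c_k+\pi_k(\ell_k-\ell_{k+1})+b_k\langle q_{k+1},\zeta_k\rangle+\langle\xi_k,m_k\rangle.\tag{14}$$

**Step 1: a priori bounds.** Let $\bar\varepsilon_k=\varepsilon_k+\varepsilon_{k-1}+\varepsilon_{k-2}$, so that $\bar\varepsilon_k=O(\kappa E)$. We prove by induction that
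$$|p_k|_A\le2,\qquad\pi_k\le5,\qquad b_k\le8,\qquad c_k-c_{k-1}=O(\kappa^2\bar\varepsilon_k),\tag{15}$$
$$F_k-F_{k+1}=\big(1+O(\kappa\bar\varepsilon_k)\big)\tfrac12\alpha_k\gamma_k^2\ge\frac{F_k}{60\kappa}.\tag{16}$$

Assume these for all indices below $k$. By (16), $\sum_{j\le k}t_j\le120\kappa t_0$. Therefore
$$\sum_{j\le k}\bar\varepsilon_j=O(\kappa^2E),\qquad c_{k-1}=O(\kappa^4E).\tag{17}$$
Since $|p_{k-1}|\le2\sqrt\kappa$ and $r_{k-1}\le6\sqrt\kappa$, we have
$$|m_k|\le12\kappa,\qquad|\zeta_k|\le13\kappa\varepsilon_k\le\tfrac12,\qquad|p_k|\le14\kappa.$$
The same bounds hold at index $k-1$, so $\omega_k$ and $\omega_{k-1}$ are $O(\kappa\bar\varepsilon_k)$. Now (13) gives $\chi_k=c_{k-1}+O(\kappa^2\bar\varepsilon_k)$. In particular $|\chi_k|\le1$. It follows that
$$|p_k|_A^2=\langle Ap_k,q_k+\zeta_k\rangle+\chi_k\le\tfrac32|p_k|_A+1,$$
and hence $|p_k|_A\le2$.

Pairing the first equation of (12) with $p_k$ gives
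$$|p_k|_A^2=\pi_k(1+\omega_k-\ell_{k+1})+\langle\xi_k,p_k\rangle.$$
Since $|p_k|^2\le\kappa|p_k|_A^2$, we get $\pi_k=(1+O(\kappa\bar\varepsilon_k))|p_k|_A^2\le5$. Then $b_k\le\pi_k+|Ap_k|+|\xi_k|\le8$. Equation (14) now gives $\chi_k=c_k+O(\kappa^2\bar\varepsilon_k)$, which completes (15).

Taylor's formula and (R1) give
$$F_k-F_{k+1}=\alpha_k\gamma_k^2\big(1+O(\kappa\bar\varepsilon_k)\big)-\tfrac12\alpha_k^2\gamma_k^2|p_k|_A^2\big(1+O(\kappa\bar\varepsilon_k)\big).$$
The formula for $\pi_k$ turns this into the equality in (16). The inequality follows from $\alpha_k\ge1/5$ and (10).

The implied constants in (15) and (16) come only from the numerical bounds $2,5,8$, so they do not grow with $k$. This closes the induction and proves (a).

**Step 2: the Lanczos recurrence.** Assume $N=\infty$ or $g_N=0$. Apply $A$ to $q_k=p_k-r_{k-1}p_{k-1}-\zeta_k$:
$$Aq_k=-b_{k-1}q_{k-1}+(\pi_k+r_{k-1}b_{k-1})q_k-b_kq_{k+1}+n_k,$$
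where $n_k=\xi_k-r_{k-1}\xi_{k-1}-A\zeta_k=O(\kappa\bar\varepsilon_k)$.

By (15) and (17), Theorem 5 applies with off-diagonal entries $-b_k$, $\eta=C\kappa^3E$ and $\eta'=C\kappa^4E$. The spectrum of the resulting operator $J$ lies within
$$C\big(\kappa E^{1/3}+\kappa^2E^{1/2}\big)\le\theta/\kappa$$
of $\operatorname{spec}A$. In particular, $J$ is positive definite.

**Step 3: the exact model.** Let $\mathbf e_k$ be the standard basis of $\ell^2$. Put $\hat p_0=\mathbf e_0$ and $\hat p_k=\mathbf e_k+r_{k-1}\hat p_{k-1}$. Induction gives
$$J\hat p_k=\pi_k\mathbf e_k-b_k\mathbf e_{k+1},\qquad\langle\hat p_k,J\hat p_k\rangle=\pi_k.$$
Hence linear CG for $J$, started with gradient $\gamma_0\mathbf e_0$, has gradients $\gamma_k\mathbf e_k$, directions $-\gamma_k\hat p_k$ and steps $\alpha_k$. Its objective values tend to zero, so they equal
$$Q_k=\tfrac12\sum_{j\ge k}\alpha_j\gamma_j^2.$$
Summing (16) gives $F_k=(1+O(\kappa^2E))Q_k$, uniformly in $k$. Rescaling the model's starting vector so that $Q_0=F_0$ proves (b). ∎

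## 4. Proof of Theorem 1

Put $A=H/L$ and $F(y)=M^2(f(y/M)-f(x_*))/L$, and multiply the metric by $M^2$. These rescalings preserve the iteration and reduce us to $M=L=1$. Then (9) holds and $t_0\le\sqrt\kappa\,|y_0|$.

Take $s_k=\sigma_k+\sigma_{k-1}+\sigma_{k-2}$, with $\sigma_{-1}=\sigma_{-2}=0$. The hypothesis of Theorem 1 then gives that of Proposition 6, after adjusting $c_*$. We show by induction that the iterates form a run with an absolute constant $K$, and that
$$\iota_k:=-\langle G_k,d_k\rangle_{x_k}/\|G_k\|^2\in[\tfrac12,2].$$

In coordinates,
$$G_k=\mathsf g(y_k)^{-1}g_k=g_k+O(t_k|g_k|),\qquad\|G_k\|^2=(1+O(t_k))|g_k|^2.\tag{18}$$
Thus (R2) holds at $k=0$, and $\iota_0=1$. Suppose that the first $k$ steps form a run, that $g_k\neq0$, and that (R2) and the bound on $\iota_k$ hold at index $k$.

**The step.** Let $v=\alpha d_k$ satisfy the length bound in (2). Then $|v|\le1/(4\kappa)$ and
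$$|R_{y_k}(v)-y_k-v|\le|v|^2/2,$$
so $R_{y_k}(v)\in\mathcal B$. At the largest permitted $\alpha$ we have $|R_{y_k}(v)|>2t_0$, so $F>F_0$ there by (10). Since $\phi_k'(0)<0$, the function $\phi_k$ has an interior minimizer on the permitted interval. That minimizer satisfies (2).

For any step satisfying (2), (11) gives $|y_{k+1}-y_k|\le4t_k$. Hence $|v|\le5t_k$, which proves (R1). Moreover
$$\phi_k'(\alpha_k)=\langle g_{k+1},DR_{y_k}(v)d_k\rangle=\langle g_{k+1},d_k\rangle+O(\sqrt\kappa\,t_k|g_k||d_k|),$$
which with (2) proves (R3). So the first $k+1$ steps form a run, and Proposition 6(a) gives $|d_k|\le2\sqrt\kappa|g_k|$.

**The next direction.** Assume $g_{k+1}\ne0$. With or without shortening, $\tilde d_k=d_k+O(t_k|d_k|)$. Define $\vartheta_k$ by
$$\langle G_{k+1},\tilde d_k\rangle_{x_{k+1}}=\vartheta_k\iota_k\|G_k\|^2.$$
The left side is $\phi_k'(\alpha_k)+O(\kappa t_k|g_k|^2)$. Hence $\vartheta_k=O(\sigma_k+\kappa t_k)$, and in particular $|\vartheta_k|\le1/4$. Direct substitution gives
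$$\text{FR:}\quad\iota_{k+1}=1-\vartheta_k\iota_k;\qquad\qquad\text{DY:}\quad\beta_{k+1}=\frac{\beta^{\rm FR}_{k+1}}{\iota_k(1+\vartheta_k)},\quad\iota_{k+1}=\frac1{1+\vartheta_k}.$$
In both cases $\iota_{k+1}\in[\frac12,2]$ and $\iota_{k+1}=1+O(|\vartheta_k|)$. Together with (18), this yields
$$\beta_{k+1}=\big(1+O(\sigma_k+\sigma_{k-1}+\kappa t_{k-1})\big)\bar\beta_{k+1}.$$
So (R2) holds at index $k+1$. All the implied constants are absolute, which closes the induction. Proposition 6(b) proves the theorem. ∎

## 5. Proof of Theorem 2

**A chart.** The substitution $x\mapsto T^{-1/2}x$ reduces the problem to $T=I$. Let $u$ be a Euclidean unit eigenvector for $\lambda_1$. Put $b=u^{\mathsf T}Bu$ and $\Lambda=\|B\|/b\ge1$. Let $A$ be the restriction of $(S-\lambda_1B)/L$ to $u^\perp$, and set $\Phi=b(\rho-\lambda_1)/(2L)$. For $y\perp u$,
$$\Phi(u+y)=\frac{\langle y,Ay\rangle}{2P(y)},\qquad P(y)=\frac{(u+y)^{\mathsf T}B(u+y)}b.$$
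Here $P(0)=1$, $|\nabla P(0)|\le2\sqrt\Lambda$ and $\|\nabla^2P\|\le2\Lambda$. By the quotient rule, the Hessian of $y\mapsto\Phi(u+y)$ is $A+O(\sqrt\Lambda|y|)$ when $\sqrt\Lambda|y|\le1/4$.

Take $M=C_1\sqrt\Lambda$ with $C_1$ a large absolute constant. Then $F(y)=M^2\Phi(u+y/M)$ satisfies (9), and
$$t_0^2=\kappa M^2\Phi(x_0)=C_1^2\|B\|\Delta_0/(2\mu).$$
So the smallness hypothesis of Proposition 6 holds with $s_k=0$.

Suppose $x=su+y'\neq0$, with $y'\perp u$, satisfies $\rho(x)\le\rho(x_0)$. Since $x^{\mathsf T}Bx\le b(|s|+\sqrt\Lambda|y'|)^2$, we get
$$M|y'|\le\sqrt2\,t_0(|s|+M|y'|).$$
Therefore every iterate is a multiple of $u+y_k/M$, with $y_k$ in the interior of $\mathcal B$.

The residual at $x=u+y_k/M$ is orthogonal to $x$, and its projection on $u^\perp$ is a positive multiple of $g_k$. Modulo $x$, it is therefore a multiple of
$$h_k=g_k+M^{-2}\langle g_k,y_k\rangle y_k=g_k+O(t_k|g_k|).\tag{19}$$
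So $y_{k+1}$ minimizes $F$ on $y_k+\operatorname{span}\{h_k,\,y_k-y_{k-1}\}$, where the second vector is absent for $k=0$. In particular, $g_{k+1}$ is orthogonal to this span.

**Verification of (R1)–(R3).** Suppose $g_k\ne0$. Then $F_{k+1}<F_k$, and convexity gives $\langle g_k,y_{k+1}-y_k\rangle<0$. Since $g_k\perp y_k-y_{k-1}$, we can write
$$y_{k+1}-y_k=\alpha_kd_k,\qquad d_k=-h_k+\beta_kd_{k-1},\qquad\alpha_k>0.$$
The left sides of (R1) and (R3) vanish, and (19) gives (R2) for $k=0$.

Let $A_k$ be the average Hessian on $[y_k,y_{k+1}]$. Then $g_{k+1}-g_k=\alpha_kA_kd_k$ and $\|A_k-A\|\le2t_k$. Both $g_{k+1}$ and $g_k$ are orthogonal to $d_{k-1}$, so
$$\langle A_kd_k,d_{k-1}\rangle=0.\tag{20}$$
It follows that $|d_k|_{A_k}\le|h_k|_{A_k}$, and hence $|d_k|\le2\sqrt\kappa|g_k|$.

For $k\ge1$, put $t=t_{k-1}$ and $D=\langle A_{k-1}d_{k-1},d_{k-1}\rangle\ge|d_{k-1}|^2/(2\kappa)$. Solving (20) for $\beta_k$ gives
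$$(1+O(\kappa t))\beta_k=\frac{\langle A_{k-1}d_{k-1},g_k\rangle}D+O\Big(\kappa t\frac{|g_k|}{|d_{k-1}|}\Big).$$
Since $g_k\perp h_{k-1}$, the fraction equals
$$\frac{\langle g_k-g_{k-1},g_k\rangle}{\langle g_{k-1},h_{k-1}\rangle}=(1+O(t))\bar\beta_k+O\Big(t\frac{|g_k|}{|g_{k-1}|}\Big).$$
Multiplying by $|d_{k-1}|\le2\sqrt\kappa|g_{k-1}|$, we obtain
$$|\beta_k-\bar\beta_k||d_{k-1}|=O(\kappa t)\big(|g_k|+\bar\beta_k|d_{k-1}|\big).$$
With (19), this is (R2). Proposition 6(b) proves the theorem. ∎

## 6. The counterexamples

### 6.1 A slow spiral

Both constructions use a self-similar orbit, in the spirit of [4]. Identify $\mathbb R^4$ with $\mathbb C^2$, with coordinates $y^+,y^-$ and the real inner product. Let $A=\operatorname{diag}(1-\tau,1+\tau)$ and $\nu=\nu(\kappa)$. Put
$$\omega_\pm=\frac{\tau(\pm1+i\sqrt{1-\tau^2})}{2-\tau^2},\qquad z_k=A^{-1}(\omega_+^k,\omega_-^k),\quad k\in\mathbb Z.$$
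Then $|\omega_\pm|^2=\nu$ and $2\operatorname{Re}\omega_\pm=\pm(1+\nu)\tau$. Consequently
$$z_{k+1}-z_k=-(1+\nu)Az_k+\nu(z_k-z_{k-1}),\qquad\langle Az_{k+1},Az_k\rangle=0,$$
$$\langle Az_{k+1},z_{k+1}-z_k\rangle=\frac{\nu^k}{2-\tau^2}\Big(\frac{\tau^2-\tau}{1-\tau}+\frac{\tau^2+\tau}{1+\tau}\Big)=0.$$
These identities have three consequences:

- $z_{k+1}$ minimizes $\langle y,Ay\rangle$ on $z_k+\operatorname{span}\{Az_k,\,z_k-z_{k-1}\}$.
- Consecutive steps are $A$-conjugate.
- Each step multiplies $\langle z_k,Az_k\rangle$ by exactly $\nu$.

Let $v$ be the unit vector along $z_{-1}-z_0$. From $|1-\omega_\pm|^2=(1+\nu)(1\mp\tau)$ we get $|v^\pm|^2=(1\pm\tau)/2$. With $a=1-\tau^2$, it follows that
$$\langle v,Av\rangle=|Av|^2=a,\qquad\langle v,A^{-1}v\rangle=\frac{2-a}a,\qquad\langle Az_0,v\rangle=0.\tag{21}$$

### 6.2 Stability of the spiral

Consider pairs $(y,y')$ with $|Ay|=1$. Let $\mathcal S$ be the torus of pairs with $|(Ay)^\pm|^2=1/2$ and $y'^\pm=\omega_\pm y^\pm$.

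Near $\mathcal S$, define the smooth map $\Psi(y,y')=(y',y'')/|Ay'|$, where $y''$ minimizes the quadratic on $y'+\operatorname{span}\{Ay',y'-y\}$. Rotations of the two complex coordinates commute with $A$, so $\Psi(\mathcal S)\subset\mathcal S$.

**Lemma 7.** Suppose $y_k=O(|y_1|)$ for $k\ge1$. Suppose also that $X_k=(y_k,y_{k+1})/|Ay_k|$ satisfies $X_{k+1}=\Psi(X_k)+O(|y_k|)$ whenever $X_k$ is near $\mathcal S$, with fixed implied constants. If $|y_1|$ and $\operatorname{dist}(X_1,\mathcal S)$ are small enough, then all $X_k$ stay in any prescribed neighbourhood of $\mathcal S$.

*Proof.* The map $\Psi$ takes values in the closed set
$$\mathcal N=\{\langle Ay',Ay\rangle=\langle Ay',y'-y\rangle=0\}.$$
For a pair in $\mathcal N$ near $\mathcal S$, put
$$q=Ay,\qquad r=|Ay'|,\qquad q'=Ay'/r,\qquad\alpha=\langle q,y-y'\rangle,\qquad b=r/\alpha>0.$$
Let $q',q'',\alpha',b'$ be the corresponding quantities for its image.

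The orthogonality conditions give $y''-y'=-\alpha'Ay'+(\alpha'r^2/\alpha)(y'-y)$. Applying $A$ yields
$$b'q''+bq=(a'-A)q'$$
for some real $a'$. Hence $\Psi$ preserves on $\mathcal N$ the three quantities
$$W_\pm=b\operatorname{Im}(\overline{q^\pm}q'^\pm),\qquad W_0=b^2+b\langle q,Aq'\rangle.$$
For $W_\pm$, multiply a coordinate of the recurrence by $\overline{q'^\pm}$ and take imaginary parts. For $W_0$, pair the recurrence with $b'q''-bq$.

Put $\xi=b\operatorname{Re}(\overline{q^+}q'^+)=-b\operatorname{Re}(\overline{q^-}q'^-)$, so that $W_0=b^2-2\tau\xi$. On $\mathcal S$ we have $\xi=\tau/4$, $W_+=W_-=:W$ and $W_0=4W^2-\tau^2/4$.

Conversely, suppose a pair in $\mathcal N$ has these values of $W_\pm$ and $W_0$. Then $b|q^\pm||q'^\pm|=(\xi^2+W^2)^{1/2}$ for both signs. Cauchy–Schwarz gives $b^2\ge4(\xi^2+W^2)$, so
$$W_0\ge4W^2-\tau^2/4+4(\xi-\tau/4)^2.$$
Equality forces $\xi=\tau/4$ and $|q^\pm|^2=|q'^\pm|^2=1/2$. Hence $q'^\pm=\omega_\pm q^\pm/\sqrt\nu$. The second equation defining $\mathcal N$ then gives $r=\sqrt\nu$. So the pair lies in $\mathcal S$.

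Therefore
$$V=|W_+-W|+|W_--W|+|W_0-4W^2+\tau^2/4|$$
is Lipschitz near $\mathcal S$, is invariant on $\mathcal N$, and vanishes there only on $\mathcal S$. Fix a small compact neighbourhood $\mathcal U$ of $\mathcal S$. For small $\delta>0$, the function $V$ has a lower bound $V_\delta>0$ on the points of $\mathcal U\cap\mathcal N$ at distance at least $\delta$ from $\mathcal S$.

Let $Z_k=\Psi(X_k)\in\mathcal N$, so that $Z_{k+1}=\Psi(Z_k)+O(|y_k|)$. Suppose $Z_1,\dots,Z_k$ are within $\delta$ of $\mathcal S$; this holds for $k=1$. Then $X_1,\dots,X_{k+1}$ are within $2\delta$ of $\mathcal S$. So $|Ay_j|$ decays geometrically up to that index, and $\sum_{j\le k}|y_j|=O(|y_1|)$. Thus $Z_{k+1}\in\mathcal U$ and
$$V(Z_{k+1})\le V(Z_1)+O(|y_1|)<V_\delta.$$
Hence $Z_{k+1}$ is also within $\delta$ of $\mathcal S$, and induction finishes the proof. ∎

### 6.3 Proof of Theorem 3

Let $\mu=1-\tau$ and $L=1+\tau$. For $w\perp v$ and $x=(s,y)\in\mathbb R\times\mathbb R^4$, define
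$$x^{\mathsf T}Bx=(s+\langle w,y\rangle)^2+|y|^2,\qquad x^{\mathsf T}Sx=\langle y,Ay\rangle+\mu\,x^{\mathsf T}Bx.$$
Then $\lambda_1=\mu$, $\lambda_2=2\mu$ and $\Sigma=\{\mu,L\}$. As in Section 5, LOPCG in the chart $x=(1,y)$ uses
$$F(y)=\frac{\rho(1,y)-\mu}2=\frac{\langle y,Ay\rangle}{2\big((1+\langle w,y\rangle)^2+|y|^2\big)},\qquad h(y)=\nabla F(y)+\langle\nabla F(y),y\rangle y.$$

**Choice of $w$.** Let $\Pi$ be the orthogonal projection onto $v^\perp$. By (21),
$$\langle h(v),v\rangle=a/2,\qquad\Pi h(v)=\tfrac12(Av-av)-\tfrac a4w.$$
The second expression vanishes at $w_0=2(Av/a-v)$, and its derivative in $w\in v^\perp$ is invertible. By the implicit function theorem, for small $\varepsilon>0$ there is $w=w_0+O(\varepsilon)$ such that $h(y_0)$ is a nonzero multiple of $v$ at $y_0=v+\varepsilon z_0$. Also
$$\rho(1,y_0)=\mu+a/2+O(\varepsilon)<\lambda_2.$$

**Conditioning.** By (21), $\mu\langle w_0,A^{-1}w_0\rangle=4\tau^2/(1+\tau)<2$. So for small $\varepsilon$ we have $\mu\langle w,y\rangle^2\le2\langle y,Ay\rangle$ for all $y$. This gives
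$$\tfrac\mu4|x|^2\le x^{\mathsf T}Sx\le6L|x|^2,$$
and hence $\kappa_0\le48\kappa$.

**The orbit.** The first step minimizes $F$ on the line $\varepsilon z_0+\mathbb Rv$. Small sublevel sets of $F$ lie near $0$, where $F(y)=\frac12\langle y,Ay\rangle(1+O(|y|))$. Since $\langle Az_0,v\rangle=0$, we get $y_1=\varepsilon z_0+o(\varepsilon)$. By monotonicity of $F$, $y_j=O(|y_k|)$ for $j\ge k\ge1$.

Both $\nabla F(y)$ and $h(y)$ equal $Ay+O(|y|^2)$. Suppose the angle between $Ay_k$ and the line of $y_k-y_{k-1}$ is bounded away from zero. Then the stationarity equations show that $y_{k+1}$ differs by $O(|y_k|^2)$ from the locally optimal step for the quadratic. The angle condition holds for $k=1$, and whenever $X_{k-1}$ is near $\mathcal S$.

Thus $y_2=\varepsilon z_1+o(\varepsilon)$, and Lemma 7 applies when $\varepsilon$ is small. All the ratios $F(y_{k+1})/F(y_k)$, $k\ge1$, are then within $\delta$ of $\nu$.

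Now fix such an $\varepsilon$ and the corresponding pencil. The smallness conditions in Lemma 7 are open conditions on $(y_1,y_2)$. These points depend continuously on $x_0$, because the trial vectors are independent and a Ritz value below $\lambda_2$ is simple. So the conclusion holds on an open set of starting vectors. ∎

### 6.4 Proof of Theorem 4

With exact line searches, $\langle d_k,g_{k+1}-g_k\rangle=|g_k|^2$. So the Polak–Ribière coefficient $\langle g_{k+1},g_{k+1}-g_k\rangle/|g_k|^2$ equals the Hestenes–Stiefel coefficient. The direction $d_{k+1}$ is then the unique vector in $-g_{k+1}+\mathbb Rd_k$ orthogonal to $g_{k+1}-g_k$.

**An orbit that enters the spiral.** For small $\varepsilon\ge0$, define
$$x_1=v+\varepsilon z_0,\qquad g_1=Ax_1,\qquad d_1=-\frac{|g_1|^2}av,\qquad n=-d_1-g_1.$$
By (21), $n\perp g_1$. Also $n\ne0$, because $v$ is not an eigenvector. Put
$$g_0=\frac{|g_1|^2}{|n|^2}n,\qquad x_0=x_1+\frac{|g_0|^2}{\langle g_0,Ag_0\rangle}g_0.$$

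Let $\varepsilon>0$. Suppose a strictly convex function has gradient $g_0$ at $x_0$, and has gradient $Ax$ at $x=x_1$ and at every $x=\varepsilon z_k$, $k\ge0$. The method then proceeds as follows.

1. The first search ends at $x_1$, since $g_1\perp g_0$.
2. The next direction is $-g_1-(|g_1|^2/|g_0|^2)g_0=d_1$. The second search ends at $\varepsilon z_0$, since $Az_0\perp v$.
3. The next direction lies in $-\varepsilon Az_0+\mathbb Rv$ and is orthogonal to $Av$. By Section 6.1 it equals $\varepsilon(z_1-z_0)/(1+\nu)$.

Inductively, $x_{k+2}=\varepsilon z_k$ for all $k\ge0$. All the coefficients $\beta_k$ are positive, so PR$^+$, which replaces $\beta_k$ by $\max(\beta_k,0)$, produces the same orbit.

**The required perturbation is small.** The mismatch $D(\varepsilon)=g_0-Ax_0$ is smooth in $\varepsilon$. We claim that $D(0)=0$.

At $\varepsilon=0$, all the vectors above lie in the $A$-invariant plane $\operatorname{span}\{v,Av\}$, which has basis $g_0,v$. The definition of $x_0$ gives $\langle D(0),g_0\rangle=0$. Since $Av=g_1\perp g_0$, we have $\langle D(0),v\rangle=\langle g_0-g_1,v\rangle$. This is a multiple of $\langle g_0-g_1,g_1+n\rangle=0$. The claim follows, and so $D(\varepsilon)=O(\varepsilon)$.

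**The function.** Let $\bar x$ be the value of $x_0$ at $\varepsilon=0$. The nonzero vectors $A\bar x$ and $Av$ are orthogonal in the plane spanned by $(v^+,0)$ and $(0,v^-)$. The two coordinates of $Av$ have different moduli, so those of $A\bar x$ do too. The two coordinates of each $Az_k$ have equal moduli.

We can therefore choose a small closed ball $\mathcal D$ about $\bar x$, not containing $0$, such that:

- the cone over $\mathcal D$ misses every $z_k$ and a neighbourhood of $v$;
- the balls $4^{-j}\mathcal D$ are pairwise disjoint.

Let $\chi$ be a smooth cutoff supported in $\mathcal D$ and equal to $1$ near $\bar x$. With $\varepsilon_j=e^{-j^2}$, set
$$f(x)=\tfrac12\langle x,Ax\rangle+\sum_{j\ge j_0}4^{-j}\chi(4^jx)\langle D(\varepsilon_j),x\rangle.$$
The derivatives of order $m$ of the $j$-th summand are $O_m(4^{j(m-2)}e^{-j^2})$. So $f$ is $C^\infty$, with $f(0)=0$, $\nabla f(0)=0$ and $\nabla^2f(0)=A$. For large $j_0$ it is strongly convex.

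At the point $4^{-j}x_0(\varepsilon_j)$, the gradient of $f$ is $4^{-j}g_0(\varepsilon_j)$. Near all later points of the correspondingly scaled orbit, $f$ equals the quadratic. From this starting point the method therefore produces $x_{k+2}=4^{-j}\varepsilon_jz_k$, and $f(x_{k+1})=\nu f(x_k)>0$ for all $k\ge2$. These starting points tend to $0$ as $j\to\infty$. ∎
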